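# A short proof of the Larson–Sweedler theorem for weak multiplier Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $A$ be a non-degenerate idempotent algebra with a regular and full coproduct whose canonical idempotent $E$ is a regular separability idempotent. Kahng and Van Daele proved that $A$ is a regular weak multiplier Hopf algebra if it has faithful sets of left and of right integrals.

We give a short proof under the same hypotheses. One invariance formula, together with its mirror image, shows that the canonical map $T_1$ is a bijection from an explicit subspace of $A\otimes A$ onto $E(A\otimes A)$. The counit and the conditions on ranges and kernels are read off from this bijection.

## 0. Introduction

This note contains a new proof of the *Larson–Sweedler theorem* for *weak multiplier Hopf algebras*. We begin by placing the theorem among its predecessors.

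i) A finite-dimensional bialgebra with a non-degenerate integral is a Hopf algebra. This is the original result of Larson and Sweedler [L-S].

ii) Vecsernyés [Ve] extended it to finite-dimensional weak bialgebras, where the coproduct need not preserve the unit.

iii) Van Daele and Wang [VD-W1] extended it to algebras without a unit. They start from a faithful left and a faithful right integral and obtain a regular multiplier Hopf algebra.

iv) Kahng and Van Daele combined the two extensions in Theorem 2.14 of [K-VD]. This is the result we prove again.

In case iii) the argument is brief. The left integral makes the map $T_1(a\otimes b)=\Delta(a)(1\otimes b)$ surjective, and the right integral makes it injective.

In case iv) this map is neither, and its range and kernel have to be identified. For this, [K-VD] draws on the theory of separability idempotents. The antipodal maps $S_B,S_C$ of the base algebras are used to build four multipliers $F_1,\dots,F_4$. These satisfy four exchange relations with $E$, which lead to four formulas for the integrals. The ranges and kernels are computed from these formulas, and the result is then matched with the maps $G_1,G_2$ that occur in the axioms. A remark after Proposition 2.9 of [K-VD] suggests that the multipliers might be avoidable.

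We avoid both the multipliers and the theory behind them, and so recover the argument of case iii) almost unchanged. There are two steps.

First, for a left integral $\varphi$ and $\Phi=(\iota\otimes\varphi)\Delta$, we show directly that
$$(\iota\otimes\Phi)z=E\big((\iota\otimes\varphi)z\otimes 1\big)\qquad\text{for all } z\in E(A\otimes A).$$
When $E=1$, this is ordinary left invariance.

Secondly, we do not compute the kernel of $T_1$. We write down a *complement* $D$ of it. The formula above makes $T_1:D\to E(A\otimes A)$ surjective, and its mirror image makes this map injective. The projection onto $D$ then satisfies the equation that defines $G_1$, so the kernel axiom holds by construction.

*Content of the paper*

*Section* 1 states the hypotheses and the definition to be verified. *Section* 2 contains the proof. In *Section* 3 we read off the antipode and show by an example that separability cannot be dropped.

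*Conventions and notations*

Algebras are over $\mathbb C$. We write $M(A)$ for the multiplier algebra of a non-degenerate algebra $A$, and $A'$ for its linear dual. The identity map is $\iota$, the flip is $\zeta$ and the multiplication map is $m$. Subscripts, as in $E_{12}$, $z_{23}$ and $\Delta_{13}(a)$, indicate legs in a threefold tensor product. Products of subspaces denote linear spans.

*Various references*

Several ingredients are not new. The preimages and the spanning argument in the first part of Proposition 2.5 come from [VD-W1] and [K-VD], as does the device of multiplying by $\Delta(d)$ before applying a right integral. The formula for the counit and Lemma 2.2 are also in [K-VD]. The functional of Lemma 2.1 is the distinguished functional of [VD1], and our construction of it condenses the one given there. Integrals are viewed as maps into the base algebra by Böhm [B] and by Timmermann [T], who works with factorizations like the one in Proposition 2.3. Every step of the proof of the theorem is given in full below.

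Van Daele returned to the theorem in [VD2], with the different aim of weakening hypotheses such as fullness. We do not pursue those refinements.

## 1. The setting

*The coproduct*

Let $A$ be a non-degenerate algebra with $A^2=A$, and let $\Delta:A\to M(A\otimes A)$ be a *regular coproduct*. So $\Delta$ is a coassociative homomorphism, and multiplying $\Delta(a)$ on either side by $b\otimes1$ or $1\otimes b$, with $b\in A$, gives an element of $A\otimes A$. The canonical maps are
$$T_1(a\otimes b)=\Delta(a)(1\otimes b)\qquad\text{and}\qquad T_2(c\otimes a)=(c\otimes1)\Delta(a).$$

For $\omega\in A'$, regularity gives multipliers $(\omega\otimes\iota)\Delta(a)$ and $(\iota\otimes\omega)\Delta(a)$ of $A$. We assume that $\Delta$ is *full*, that is, both of its legs are all of $A$. Equivalently, each of the equations $(\omega\otimes\iota)\Delta=0$ and $(\iota\otimes\omega)\Delta=0$ forces $\omega=0$.

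We also assume that there is an idempotent $E\in M(A\otimes A)$ with
$$\Delta(A)(A\otimes A)=E(A\otimes A)\qquad\text{and}\qquad(A\otimes A)\Delta(A)=(A\otimes A)E.\tag{1.1}$$
Then $\Delta$, $\Delta\otimes\iota$ and $\iota\otimes\Delta$ extend uniquely to homomorphisms on the multiplier algebras that send $1$ to $E$, $E_{12}$ and $E_{23}$ respectively. The extensions are still coassociative (see the appendix of [VD-W2]). The last assumption on the coproduct is
$$(\Delta\otimes\iota)E=(\iota\otimes\Delta)E=E_{12}E_{23}=E_{23}E_{12}.\tag{1.2}$$

We write $\Delta^{(2)}(a)$ for $(\Delta\otimes\iota)\Delta(a)=(\iota\otimes\Delta)\Delta(a)$. This multiplier absorbs both $E_{12}$ and $E_{23}$. For $\Omega=(\iota\otimes\omega)\Delta$ and $a,c\in A$, coassociativity takes the form
$$(\iota\otimes\Omega)(\Delta(a)(c\otimes1))=\Delta(\Omega(a))(c\otimes1).\tag{1.3}$$
Indeed, after multiplication by $1\otimes d$, this is the case $u=c\otimes d$ of the equation
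$$(\iota\otimes\iota\otimes\omega)(\Delta^{(2)}(a)(u\otimes1))=\Delta(\Omega(a))u .$$
Here $u$ may be replaced by $Eu$, and for $u=\Delta(e)u'$ both sides equal $\Delta(\Omega(a)e)u'$.

*Separability and integrals*

Let $B$ and $C$ be subalgebras of $M(A)$ with $BA=AB=A$ and $CA=AC=A$. They are non-degenerate. We regard $M(B)$ and $M(C)$ as subalgebras of $M(A)$, and $M(B\otimes C)$ as a subalgebra of $M(A\otimes A)$.

**1.1 Definition** The idempotent $E$ is a *regular separability idempotent* if it lies in $M(B\otimes C)$ and satisfies the following two conditions.

i) We have $E(B\otimes1)=E(1\otimes C)$ and $(B\otimes1)E=(1\otimes C)E$, and these spaces lie in $B\otimes C$.

ii) The elements $(\iota\otimes\omega)(E(1\otimes y))$ with $y\in C$, $\omega\in C'$ span $B$. The elements $(\omega\otimes\iota)(E(x\otimes1))$ with $x\in B$, $\omega\in B'$ span $C$. $\square$

By non-degeneracy, the spans in ii) do not change if $x$ and $y$ are placed to the left of $E$.

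**1.2 Definition** A *left integral* is a non-zero $\varphi\in A'$ such that $\Phi=(\iota\otimes\varphi)\Delta$ maps $A$ into $M(C)$. A *right integral* is a non-zero $\psi\in A'$ such that $\Psi=(\psi\otimes\iota)\Delta$ maps $A$ into $M(B)$.

A set of functionals is *faithful* if, for every $a\ne0$, some member is non-zero on $aA$ and some member is non-zero on $Aa$. $\square$

**1.3 Remark** These assumptions are preserved when $A$ is replaced by $A^{\rm op}$. They are also preserved when $\Delta$ is replaced by $\Delta^{\rm cop}=\zeta\Delta$. In that case $E$ becomes $\zeta E$, the algebras $B$ and $C$ change places, and so do left and right integrals. We call $(A^{\rm op},\Delta^{\rm cop})$ the *mirror image* of $(A,\Delta)$. $\square$

*Weak multiplier Hopf algebras*

For a pair $(A,\Delta)$ as above, Definitions 1.14 and 4.1 of [VD-W3] read as follows.

**1.4 Definition** The pair $(A,\Delta)$ is a *weak multiplier Hopf algebra* if three conditions hold.

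i) There is a counit, that is, a functional $\varepsilon$ with $(\varepsilon\otimes\iota)T_1=m=(\iota\otimes\varepsilon)T_2$.

ii) $\operatorname{Ran}T_1=E(A\otimes A)$ and $\operatorname{Ran}T_2=(A\otimes A)E$.

iii) $\operatorname{Ker}T_i=(1-G_i)(A\otimes A)$ for $i=1,2$, where the linear maps $G_i$ on $A\otimes A$ are characterized by
$$(G_1\otimes\iota)(\Delta_{13}(a)z_{23})=\Delta_{13}(a)(Ez)_{23},\qquad(\iota\otimes G_2)(z_{12}\Delta_{13}(a))=(zE)_{12}\Delta_{13}(a)\tag{1.4}$$
for all $a\in A$ and $z\in A\otimes A$.

It is *regular* if $(A^{\rm op},\Delta)$ is a weak multiplier Hopf algebra as well. $\square$

By fullness, each equation in (1.4) has at most one solution. The existence of $G_1$ and $G_2$ will come out of the proof. Up to the flip, $T_2$ and $G_2$ are the maps $T_1$ and $G_1$ of the mirror image.

## 2. The Larson–Sweedler theorem

Throughout this section, $(A,\Delta)$ is as in Section 1 and $E$ is a regular separability idempotent. We need two facts about $C$.

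**2.1 Lemma** We have $E(A\otimes C)=E(A\otimes1)\subseteq A\otimes C$. There is a functional $\nu$ on $C$ with
$$(\iota\otimes\nu)(E(p\otimes1))=p\qquad\text{for all }p\in A.$$

**Proof:** The first statement follows from Definition 1.1 i) and $A=BA$. For the second it is enough to treat $p\in B$, again because $A=BA$. So we want to define $\nu$ by
$$\nu\big((\omega\otimes\iota)(E(b\otimes1))\big)=\omega(b)\qquad(b\in B,\ \omega\in B').$$
Suppose that $\sum_i(\omega_i\otimes\iota)(E(b_i\otimes1))=0$. We must show that $\sum_i\omega_i(b_i)=0$.

Write $E(b_i\otimes1)=\sum_jb_{ij}\otimes y_j$ with the $y_j\in C$ linearly independent. Choose $x_j\in B$ with $E(1\otimes y_j)=E(x_j\otimes1)$. Multiplying by $E$ from the left gives
$$E(b_i\otimes1)=E\Big(\sum_jx_jb_{ij}\otimes1\Big).$$
By Definition 1.1 ii), $E(b\otimes1)=0$ implies $Bb=0$ and hence $b=0$. Therefore $b_i=\sum_jx_jb_{ij}$.

Given $x\in B$, choose $y\in C$ with $(x\otimes1)E=(1\otimes y)E$. Then
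$$\sum_{i,j}\omega_i(xb_{ij})\,y_j=y\sum_i(\omega_i\otimes\iota)(E(b_i\otimes1))=0,$$
so $\sum_i\omega_i(xb_{ij})=0$ for every $j$. Now take $x=x_j$ and sum over $j$. $\square$

**2.2 Lemma** For $y\in C$ we have $\Delta(y)=(y\otimes1)E=E(y\otimes1)$.

**Proof:** Take $x\in B$ and write $E(x\otimes1)=\sum_jx_j\otimes y_j$ with the $x_j$ linearly independent. Applying $\iota\otimes\Delta$ and using (1.2), we get
$$\sum_jx_j\otimes\Delta(y_j)=\sum_jx_j\otimes(y_j\otimes1)E=\sum_jx_j\otimes E(y_j\otimes1).$$
So the formula holds for the $y_j$, and such elements span $C$. $\square$

We come to the invariance formula.

**2.3 Proposition** Let $\varphi$ be a left integral. Then $\Phi(A)\subseteq C$ and $\varphi=\nu\circ\Phi$. Moreover
$$(\iota\otimes\Phi)z=E\big((\iota\otimes\varphi)z\otimes1\big)\qquad\text{for }z\in E(A\otimes A).\tag{2.1}$$
For a right integral $\psi$ we have
$$(\Psi\otimes\iota)t=\big(1\otimes(\psi\otimes\iota)t\big)E\qquad\text{for }t\in(A\otimes A)E.\tag{2.2}$$

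**Proof:** Lemma 2.2 gives $\Phi(ya)=y\Phi(a)$ for $y\in C$. Since $A=CA$, it follows that $\Phi(A)\subseteq C$. By (1.3) and Lemma 2.2,
$$(\iota\otimes\Phi)(\Delta(a)(c\otimes1))=E(\Phi(a)c\otimes1).$$
Applying $\iota\otimes\nu$ gives $(\iota\otimes\nu\Phi)\Delta(a)=\Phi(a)=(\iota\otimes\varphi)\Delta(a)$. By fullness, $\nu\Phi=\varphi$.

Because $E(a\otimes1)\in A\otimes C$ and $\Phi$ is left $C$-linear, we have $(\iota\otimes\Phi)(E(a\otimes b))=E(a\otimes\Phi(b))$. So Lemma 2.1 shows that, for $z\in E(A\otimes A)$,
$$(\iota\otimes\Phi)z=E(p\otimes1)\qquad\text{for some }p\in A.$$
Applying $\iota\otimes\nu$ identifies $p$ as $(\iota\otimes\varphi)z$. This proves (2.1). Formula (2.2) is (2.1) for the mirror image. $\square$

Separability will not be used again, except through this proposition.

**2.4 Notation** For $a\in A$, $z\in A\otimes A$ and $\omega\in A'$, the element $\Delta_{13}(a)z_{23}$ lies in $A\otimes A\otimes A$. We put
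$$[a,z,\omega]=(\iota\otimes\iota\otimes\omega)(\Delta_{13}(a)z_{23}).$$
Let $D\subseteq A\otimes A$ be the span of those $[a,z,\omega]$ for which $z\in E(A\otimes A)$. $\square$

Taking $z$ to be a simple tensor, one sees that
$$T_1[a,z,\omega]=(\iota\otimes\iota\otimes\omega)(\Delta^{(2)}(a)z_{23})\qquad\text{and}\qquad m[a,z,\omega]=(\iota\otimes\omega)(\Delta(a)z).\tag{2.3}$$

*From now on, the left integrals and the right integrals are both assumed to form faithful sets.*

**2.5 Proposition** The map $T_1$ restricts to a bijection from $D$ onto $E(A\otimes A)$.

**Proof:** Since $E\Delta(a)=\Delta(a)$, the whole range of $T_1$ lies in $E(A\otimes A)$.

i) *Surjectivity.* For $a,b,c\in A$ and a left integral $\varphi$, put
$$p=(\iota\otimes\varphi)(\Delta(a)(1\otimes b))\qquad\text{and}\qquad v=[a,\Delta(b)(c\otimes1),\varphi]\in D.\tag{2.4}$$
We have $\Delta^{(2)}(a)\Delta_{23}(b)=(\iota\otimes\Delta)(\Delta(a)(1\otimes b))$. So (2.3) and (2.1) give
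$$T_1v=\big((\iota\otimes\Phi)(\Delta(a)(1\otimes b))\big)(1\otimes c)=E(p\otimes c).\tag{2.5}$$

It remains to see that the elements $p$ span $A$. Suppose that $\rho\in A'$ vanishes on all of them, and let $s=(\rho\otimes\iota)(\Delta(a)(1\otimes b))$. Replacing $b$ by $bb'$ in (2.4), we get $\varphi(sb')=0$ for all $b'$ and all left integrals $\varphi$. Hence $s=0$ by faithfulness, and $\rho=0$ by fullness.

ii) *Injectivity.* We claim that
$$(\psi\otimes\iota)(\Delta(d)\,T_1v)=(\psi\otimes\iota)((d\otimes1)v)\tag{2.6}$$
for all $v\in D$, all $d\in A$ and all right integrals $\psi$. By faithfulness, $T_1v=0$ then forces $v=0$.

We may take $v=[a,z,\omega]$ with $Ez=z$. Put $t=(d\otimes1)\Delta(a)$, which lies in $(A\otimes A)E$, and $q=(\psi\otimes\iota)t$. Then $\Delta_{12}(d)\Delta^{(2)}(a)=(\Delta\otimes\iota)t$. By (2.3) and (2.2), the left side of (2.6) is
$$(\iota\otimes\omega)\big(((\Psi\otimes\iota)t)\,z\big)=(\iota\otimes\omega)((1\otimes q)Ez)=(\iota\otimes\omega)((1\otimes q)z).$$
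The right side is $(\psi\otimes\iota\otimes\omega)(t_{13}z_{23})$, which is the same element. $\square$

**2.6 Proposition** There is a counit.

**Proof:** We define $\varepsilon$ on the spanning elements $p$ of (2.4) by
$$\varepsilon\big((\iota\otimes\varphi)(\Delta(a)(1\otimes b))\big)=\varphi(ab).\tag{2.7}$$
To see that this is consistent, suppose that $\sum_ip_i=0$, where $p_i$ is built from $a_i,b_i,\varphi_i$. Fix $c\in A$ and let $v_i\in D$ be the corresponding elements in (2.4). By (2.5) and injectivity, $\sum_iv_i=0$. Applying $m$ and using (2.3), we get $\sum_i\Phi_i(a_ib_i)c=0$. Cancel $c$ and apply $\nu$ to obtain $\sum_i\varphi_i(a_ib_i)=0$, as required.

Replacing $b$ by $bb'$ in (2.7) and using faithfulness gives $(\varepsilon\otimes\iota)(\Delta(a)(1\otimes b))=ab$. For the other side, take $p$ as in (2.4). Coassociativity and (2.7) give
$$\begin{aligned}(\iota\otimes\varepsilon)((c\otimes1)\Delta(p))&=(\iota\otimes\varepsilon\otimes\varphi)\big((\iota\otimes\Delta)((c\otimes1)\Delta(a))\,(1\otimes1\otimes b)\big)\\&=(\iota\otimes\varphi)((c\otimes1)\Delta(a)(1\otimes b))=cp.\end{aligned}$$
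Since these elements $p$ span $A$, the proof is complete. $\square$

We can now prove Theorem 2.14 of [K-VD].

**2.7 Theorem** Let $A$ be a non-degenerate idempotent algebra with a regular and full coproduct $\Delta$. Assume that there is a regular separability idempotent $E$ satisfying (1.1) and (1.2). If there are a faithful set of left integrals and a faithful set of right integrals, then $(A,\Delta)$ is a regular weak multiplier Hopf algebra.

**Proof:** Proposition 2.6 provides the counit. Proposition 2.5 gives
$$\operatorname{Ran}T_1=E(A\otimes A)\qquad\text{and}\qquad A\otimes A=D\oplus\operatorname{Ker}T_1.$$
Let $G$ be the projection onto $D$ along $\operatorname{Ker}T_1$, so that $\operatorname{Ker}T_1=(1-G)(A\otimes A)$.

Take any $z\in A\otimes A$. Because $\Delta^{(2)}(a)$ absorbs $E_{23}$, formula (2.3) shows that $[a,z,\omega]$ and $[a,Ez,\omega]$ have the same image under $T_1$. The second element lies in $D$. Hence
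$$G[a,z,\omega]=[a,Ez,\omega]\qquad\text{for all }\omega\in A'.$$
This is the first equation of (1.4), so $G=G_1$.

We have now verified the conditions on $T_1$ in Definition 1.4. Applied to the mirror image, they are the conditions on $T_2$. So $(A,\Delta)$ is a weak multiplier Hopf algebra. By Remark 1.3 the same argument applies to $(A^{\rm op},\Delta)$, which proves regularity. $\square$

The theorem is often stated for *weak multiplier bialgebras*. In the regular and full case, these are the pairs $(A,\Delta)$ that satisfy (1.1) and (1.2) and have a counit with
$$\varepsilon(abc)=(\varepsilon\otimes\varepsilon)((a\otimes1)\Delta(b)(1\otimes c))=(\varepsilon\otimes\varepsilon)((1\otimes a)\Delta(b)(c\otimes1)).$$
By the work of Böhm, Gómez-Torrecillas and López-Centella [B-G-L], $E$ is then a regular separability idempotent, with $B$ and $C$ the ranges of the source and target maps. Quoting this result, as is done in [K-VD], we obtain that form of the theorem too.

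**2.8 Corollary** A weak multiplier bialgebra with a regular and full coproduct, and with faithful sets of left and of right integrals, is a regular weak multiplier Hopf algebra. $\square$

## 3. Conclusions and further remarks

The bijection of Proposition 2.5 also contains the antipode. Define $R_1$ on $A\otimes A$ by $R_1(u)=(T_1|_D)^{-1}(Eu)$. Then $T_1R_1$ is multiplication by $E$ and $R_1T_1=G_1$. So $R_1$ is the generalized inverse from which [VD-W3] obtains the antipode, through $S(p)c=(\varepsilon\otimes\iota)R_1(p\otimes c)$. By (2.5), $R_1(p\otimes c)$ is the element $v$ of (2.4). Applying $\varepsilon\otimes\iota$ to $v$ gives the familiar formula (Proposition 2.15 of [K-VD])
$$S\big((\iota\otimes\varphi)(\Delta(a)(1\otimes b))\big)=(\iota\otimes\varphi)((1\otimes a)\Delta(b)).$$

The two equalities in Definition 1.1 i) were used only in Lemma 2.1 and its symmetric versions. They cannot be omitted, as a variation on the example studied in [VD3] shows. Let $e_1,e_2,e_3$ be the minimal idempotents of $\mathbb C^3$ and put
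$$P=\sum_{i\ne j}e_i\otimes e_j,\qquad A=\mathbb C^3\otimes\mathbb C^3,\qquad\Delta(y\otimes x)=y\otimes P\otimes x.$$
Take $B=1\otimes\mathbb C^3$ and $C=\mathbb C^3\otimes1$. Then $\Delta$ is a coproduct and $E=1\otimes P\otimes1$ satisfies (1.1) and (1.2). The coefficient matrix of $P$ is invertible, so $\Delta$ is full and Definition 1.1 ii) holds. If $\tau(e_i)=\tfrac12$ for all $i$, then $\tau\otimes\tau$ is a faithful left and right integral. However, $\operatorname{Ran}T_1$ has dimension $27$, while $E(A\otimes A)$ has dimension $54$. So $(A,\Delta)$ is not a weak multiplier Hopf algebra.
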